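\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\SL}{SL}

\title{The $P=W$ identity characterizes cluster surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in dimension two the $P=W$ identity forces a cluster structure. If a smooth algebraic surface is diffeomorphic to a relatively minimal K\"ahler fibration in such a way that the weight and perverse filtrations agree, then it is the complement of an anticanonical cycle in a rational surface, and the fibration is elliptic. The Lefschetz fibrations which occur are singled out by one inequality on their monodromy, and they correspond bijectively to the deformation classes of these surfaces. As an application we prove a conjecture of Z.~Zhang.
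\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Perverse filtrations}
By a \emph{fibration} we mean a proper surjective holomorphic map $h:Y\to\Sigma$ from a connected K\"ahler surface to a Riemann surface, with connected fibers and finitely many critical values. Its perverse filtration is
\[
P_kH^d(Y)=\im\left\{\mathbb H^{d-1}\bigl(\Sigma,{}^{\mathfrak p}\tau_{\le k}(Rh_*\Q_Y[1])\bigr)\to H^d(Y)\right\}.
\]
The graded pieces lie in degrees $0,1,2$, and by the relative hard Lefschetz theorem a K\"ahler class maps $\Gr^P_0$ isomorphically onto $\Gr^P_2$. Unless we say otherwise, (co)homology has rational coefficients, and homeomorphisms and diffeomorphisms preserve orientation. We write $\Delta$ for the unit disk.

\subsection{The $P=W$ identities}
Let $X$ be a smooth connected complex algebraic surface. A diffeomorphism $f:X\to Y$ satisfies the \emph{$P=W$ identity} if
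\begin{equation}\label{pw}
f^*P_kH^*(Y)=W_{2k}H^*(X)=W_{2k+1}H^*(X),\qquad k\ge0.
\end{equation}
We then call $X$ a $W$ side and $h$ a $P$ side. Identities of this form were found for character varieties and Hitchin systems by de Cataldo, Hausel and Migliorini \cite{dCHM}; see \cite{MS,HMMS,Su} for proofs of their conjecture and its extensions. A $W$ side inherits from $h$ the curious hard Lefschetz property. Lam and Speyer \cite{LS} established this property for many cluster varieties, and Zhang \cite{Z} then showed that the 2 dimensional cluster varieties are indeed $W$ sides. He also asked whether their $P$ sides are determined by the underlying smooth manifold.

In this paper we determine which surfaces are $W$ sides. A \emph{cluster surface} is a complement $X=\Xb\setminus D$, where $\Xb$ is a smooth projective rational surface and $D\in|-K_{\Xb}|$ is a cycle of rational curves. These are also known as Looijenga interiors. Up to deformation and codimension two they are the fibers of cluster $\mathcal X$-varieties of rank two \cite[Section 5]{GHK3}. Two of them are \emph{deformation equivalent} if the pairs $(\Xb,D)$ are related by deformations and by blow-ups of nodes of $D$. We call $X$ \emph{positive} if $D$ is not negative semidefinite. Affine cluster surfaces are positive.

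Now let $h:Y\to\Delta$ be a relatively minimal elliptic fibration without multiple fibers. The monodromy along the boundary of $\Delta$ acts on the circle $\R/2\pi\Z$ of rays in $\R^2$, and the Euler number of $Y$ selects a lift $g:\R\to\R$ of this action (Section \ref{mono}). We call $h$ \emph{small} if
\[
g(\theta)<\theta+2\pi\quad\text{for some }\theta\in\R.
\]

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item Let $X$ be any smooth connected algebraic surface, let $h:Y\to\Sigma$ be any fibration, and suppose that a diffeomorphism $X\to Y$ satisfies the $P=W$ identity. Then $\Sigma$ is $\Delta$ or $\C$, the fibration is elliptic, and $X$ is obtained from a cluster surface by finitely many blow-ups. If $h$ is relatively minimal, then $X$ is a cluster surface. If in addition $b_1(X)=0$, then $h$ has no multiple fibers.
\item A relatively minimal fibration over $\Delta$ without multiple fibers is a $P$ side if and only if it is elliptic and small. There is a bijection $X\mapsto h_X$,
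\[
\left\{\begin{array}{c}\text{deformation classes}\\ \text{of cluster surfaces}\end{array}\right\}
\xrightarrow{\ \sim\ }
\left\{\begin{array}{c}\text{isomorphism classes of small}\\ \text{Lefschetz $T^2$-fibrations over }\Delta\end{array}\right\},
\]
such that $X$ and $h_X$ are the two sides of a $P=W$ identity.
\item Let $X$ be a positive cluster surface. Every Lefschetz $T^2$-fibration over $\Delta$ whose total space is homeomorphic to $X$ is isomorphic to $h_X$. Every homeomorphism, orientation preserving or not, from $X$ to the total space of a fibration over $\Delta$ satisfies the $P=W$ identity.
\end{enumerate}
\end{theorem}

Part (1) is our principal result. It does not assume that $X$ is affine, rational, symplectic or of Hodge--Tate type. It shows that the curious hard Lefschetz property is not sufficient for being a $W$ side, even when the mixed Hodge numbers agree with the perverse numbers of a diffeomorphic fibration (Remark \ref{sharp}). In the proof, Hodge theory provides a logarithmic $2$-form on $X$, and Seiberg--Witten theory shows that its zeros can only come from blow-ups. Part (3) proves the conjecture at the end of \cite{Z} and answers the question preceding it. Our methods are specific to real dimension four, and we do not settle the existence of $P$ sides for the higher dimensional cluster varieties of \cite{LS}.

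\medskip
The existence half of the picture is known. After the work of Szab\'o \cite{Sz} on Painlev\'e spaces and of Zhang \cite{Z}, Harder \cite{Ha} proved that every cluster surface is a $W$ side, using the almost toric fibrations of Symington \cite{Sy}. Thus part (1) is the converse of Harder's theorem. Our proof of part (2) combines his construction with theorems of Orevkov \cite{Or} on $3$-braids, of Hacking and Keating \cite{HK} on toric models, and of Friedman \cite{Fr} on the smooth topology of pairs. Classifications for special boundary monodromies were obtained earlier by Harder and Thompson \cite{HT} on the $P$ side and by Mandel \cite{Ma} on the $W$ side.

\section{Cluster surfaces and weight filtrations}
In this section we describe the end of a surface bounded by a cycle, and we determine what the weights of a $W$ side say about its boundary divisor.

\subsection{Cycles at infinity}\label{cycles}
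Let $D=D_1+\cdots+D_\ell$, $\ell\ge3$, be a cycle of smooth rational curves on any smooth projective surface $\Xb$, and let $X=\Xb\setminus D$. On each $D_i$ choose a coordinate $y$ which takes the values $0,\infty$ at the nodes. A regular neighborhood $N$ of $D$ is a plumbing of disk bundles, and $N\setminus D$ is fibered in tori over an annulus. Near a node the fibers are $\{|z_1|=r_1,|z_2|=r_2\}$ in local holomorphic coordinates. Elsewhere they are the unions of small normal circles over the circles $|y|=\text{const}$.

We call the closure $A$ of $\Xb\setminus N$ a \emph{core} of $X$. Its boundary $M$ is a torus bundle over a circle, whose fiber we denote by $T$. The base circle is divided into arcs indexed by the $D_i$. One recovers $N$ from $M\times[0,1]$ by collapsing, at one end, the meridians of $D_i$ over the $i$-th arc, and the whole fibers over the endpoints of the arcs.

The following lemma is standard; see \cite[Section 5.4]{Sy} and \cite{Au}.

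\begin{lemma}\label{blowup}
Blow up a smooth point of $D_i$, and let $X^+\supset X$ be the complement of the strict transform of $D$. A core $A^+$ of $X^+$ is the union of $A$ and a Lefschetz $T^2$-fibration over an annulus, which extends the fibrations of $\partial A$ and $\partial A^+$. It has one critical point, and the vanishing cycle is the meridian of $D_i$.
\end{lemma}

\begin{proof}
Choose coordinates $(x,y)$ in which $D=\{x=0\}$, the point is $(0,c)$, and the fibration is $(|x|^2,\log|y|)$. The rotation of $x$ lifts to the blow-up. Take an invariant K\"ahler form which is Euclidean outside a small ball, and replace $|x|^2$ by the moment map. This changes the fibration only in the ball. Away from the strict transform the only critical point is the isolated fixed point $x=x'=0$ of the chart $xx'=y-c$. It is a nodal singularity, at which the orbits of the rotation collapse.
\end{proof}

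\subsection{Toric models}\label{toric}
Let $\mathbf v=(v_1,\dots,v_n)$, $n\ge0$, be primitive vectors of $\Z^2$ listed counterclockwise, with repetitions allowed. Choose a smooth complete fan having the $v_j$ among its rays. For each $j$ blow up a point of the toric divisor of $v_j$ other than a node. The complement of the strict transform of the toric boundary is a cluster surface $X_{\mathbf v}$, whose deformation class depends only on $\mathbf v$. It contains $(\C^*)^2$ as a Zariski open set, so $\pi_1(T)\to\pi_1(X_{\mathbf v})$ is surjective. Its Euler number is $n$. The surfaces of \cite{Z} are those for which $\mathbf v$ is empty, consists of $b$ copies of $e_1$, or consists of $b$ copies each of $e_1$ and $e_2$.

Every cluster surface has such a \emph{toric model} \cite[Proposition 1.3]{GHK1}, and a toric model deforms along with the pair. By \cite[Section 3.4]{HK}, two toric models of the same surface are related by changes of basis, refinements of the fan, and \emph{mutations}. With $v\wedge w=\det(v,w)$, the mutation at $v_1$ is
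\begin{equation}\label{mutation}
v_1\mapsto-v_1,\qquad v_j\mapsto v_j+\max(v_1\wedge v_j,0)\,v_1\quad(j\ne1).
\end{equation}

\subsection{Weights}
Let $X=\Xb\setminus D$, where $\Xb$ is a smooth projective surface and $D$ is any simple normal crossing divisor, with dual graph $\Gamma$. The weight spectral sequence gives $W_{d-1}H^d(X)=0$ and, up to Tate twists,
\begin{equation}\label{weights}
\begin{gathered}
W_1H^1(X)=H^1(\Xb),\qquad \Gr^W_4H^2(X)=H_1(\Gamma),\\
\Gr^W_3H^2(X)=\ker\Bigl\{\bigoplus H^1(D_i)\to H^3(\Xb)\Bigr\}.
\end{gathered}
\end{equation}
The map $H^2(X)\to H_1(\Gamma)$ records the periods over the small tori at the nodes of $D$. If $b_1(\Gamma)=1$ and $T$ is the torus at a node on the cycle, it follows that $T\ne0$ in $H_2(X)$ and that $W_3H^2(X)$ is the annihilator of $T$.

\begin{proposition}\label{boundary}
Suppose that $X$ has one end, $W_1H^1(X)=\Gr_3^WH^2(X)=0$, and $\dim\Gr^W_4H^2(X)=1$. Then the compactification can be chosen with the following properties.
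\begin{enumerate}
\item $b_1(\Xb)=0$, and $D$ is a cycle $C$ of at least three rational curves with trees of rational curves attached.
\item There is a rational $2$-form $\omega$ with divisor $R-C$, where $R$ is effective and disjoint from $C$.
\item Let $M$ be the boundary of a regular neighborhood of $D$. Then $\pi_1(M)$ contains $\Z^2$. If $D\ne C$, it contains a nonabelian free group.
\end{enumerate}
\end{proposition}

\begin{proof}
The divisor $D$ is connected, so (1) follows from (\ref{weights}), after blowing up a node if necessary. The dualizing sheaf of $C$ is trivial and $H^1(\Xb,K_{\Xb})=0$. Hence $K_{\Xb}+C$ has a section which vanishes nowhere on $C$. This proves (2) for every compactification as in (1).

Let $L$ be a component of $D$ outside $C$. Then $L\cdot C\le1$, so adjunction gives $R\cdot L\le-1-L^2$. If $L^2\ge0$, then $L$ is nef and this is impossible. So $L^2<0$. After contractions we may assume that $L^2\le-2$ whenever $L$ meets at most two other components.

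Call a maximal chain of such components ending at a leaf of $\Gamma$ a \emph{twig}. Cut $M$ along the tori at the nodes which lie on no twig. As in \cite{Ne}, we get one Seifert manifold for each component outside the twigs. Its base is a sphere with one hole for each cut, and with one cone point of order at least $2$ for each adjacent twig. By the maximality of twigs, no base is a disk with fewer than two cone points. Hence the cutting tori are incompressible, and the fundamental groups of the tori and of the pieces inject into $\pi_1(M)$. If $D\ne C$, the base orbifold belonging to some component of $C$ has negative Euler characteristic. The group of this piece contains a nonabelian free group.
\end{proof}

\section{Elliptic fibrations and perverse filtrations}
In this section we collect the invariants of the $P$ side. We write $F$ for a general fiber and for its homology class.

\subsection{The filtration}
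\begin{proposition}\label{perverse}
For a fibration $h:Y\to\Sigma$, the map $h^*$ is injective and has image $P_0H^*(Y)$. Moreover $P_1H^1(Y)=H^1(Y)$, $P_2H^*(Y)=H^*(Y)$, and $P_1H^2(Y)$ is the annihilator of the nonzero class $F$.
\end{proposition}

\begin{proof}
By the decomposition theorem \cite{Sa},
\[
Rh_*\Q_Y[1]\cong\Q_\Sigma[1]\oplus\mathcal P[-1]\oplus(\Q_\Sigma[1])[-2]
\]
with $\mathcal P$ perverse. The first summand gives $h^*$, and the projection to the last one is integration along the fibers.
\end{proof}

Comparing with (\ref{weights}), we obtain a criterion which is already used in \cite{Z,Ha}.

\begin{corollary}\label{criterion}
A homeomorphism, of either orientation, from a cluster surface to the total space of a fibration over $\Delta$ satisfies (\ref{pw}) if and only if it maps the line $\Q T\subset H_2$ to the line $\Q F$.
\end{corollary}

\subsection{Monodromy}\label{mono}
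Let $G$ be the group of all lifts to $\R$ of the transformations of the circle of rays defined by $\SL_2(\Z)$. For a primitive vector $v$, let $t_v\in G$ be the lift with fixed points of
\[
w\mapsto w+(w\wedge v)v.
\]
The group $G$ is the braid group on three strands, with standard generators $a=t_{e_1}$ and $b=t_{e_2}$. The element $\rho=aba$ is the translation by $\pi/2$, and conjugation by $\rho$ exchanges $a$ and $b$. The kernel of $G\to\SL_2(\Z)$ is generated by the central element $z=\rho^4$. The homomorphism $\deg:G\to\Z$ with $\deg t_v=1$ has $\deg z=12$. So an element of $G$ is determined by its matrix and its degree.

Our Lefschetz $T^2$-fibrations have finitely many critical points, at most one in each fiber, and essential vanishing cycles. An isomorphism between them is a diffeomorphism of total spaces taking fibers to fibers. Identify $H_1(F;\Z)$ with $\Z^2$ so that the intersection form is $-\det$. A Lefschetz $T^2$-fibration over $\Delta$ is then given by its vanishing cycles $(v_1,\dots,v_n)$ along a counterclockwise system of paths. We put
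\[
g=t_{v_n}\cdots t_{v_1}\in G.
\]
This is the lift of the boundary monodromy of degree $n=e(Y)$. Two sequences define isomorphic fibrations if they are related by Hurwitz moves, by the action of $\SL_2(\Z)$, or by the \emph{reflection} $(v_1,\dots,v_n)\mapsto(Jv_n,\dots,Jv_1)$ with $J=\operatorname{diag}(1,-1)$; see \cite[Section 8.2]{GS}. The reflection reverses the orientations of both base and fiber, and replaces $g$ by $\theta\mapsto-g^{-1}(-\theta)$. Smallness is preserved by all of these operations.

By Moishezon \cite{Moi}, a relatively minimal elliptic fibration can be perturbed near its singular fibers, on the same smooth manifold, until it has only nodal fibers and multiple fibers with smooth reduction. If there are no multiple fibers, the result is a Lefschetz fibration with the same fiber class, boundary monodromy and Euler number. This defines $g$ in the generality of the introduction. Also by \cite{Moi}, a Lefschetz $T^2$-fibration over $S^2$ with at least one critical point is isomorphic to a projective elliptic surface $E(m)$ with $12m$ nodal fibers.

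\subsection{Torus bundles}
\begin{lemma}\label{cap}
Every oriented torus bundle over a circle bounds a Lefschetz $T^2$-fibration over a closed disk whose total space has $H_1=0$ and $b^+\ge2$. Every Lefschetz $T^2$-fibration over $\Delta$ is isomorphic to a holomorphic fibration with K\"ahler total space.
\end{lemma}

\begin{proof}
Since $(ab)^6=1$ in $\SL_2(\Z)$, every matrix is a positive word in $a$ and $b$. Append $(ab)^{12}$ to this word. The total space then has $H_1=0$ and contains the complement of a fiber in a K3 surface, so $b^+\ge2$. For the second statement, use the first to complete the fibration to some $E(m)$, and restrict to a disk.
\end{proof}

We call a filling as in Lemma \ref{cap} a \emph{cap}.

\begin{lemma}\label{bundles}
Let $\varphi:M\to M'$ be an orientation preserving homotopy equivalence of torus bundles over circles. Then there is an orientation preserving bundle isomorphism $M\to M'$ which is affine on the fibers. If $b_1(M)=1$, it can be chosen homotopic to $\varphi$.
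\end{lemma}

\begin{proof}
If $b_1(M)=1$, the group of the fiber is the kernel of $\pi_1(M)\to H_1(M;\Q)$, so $\varphi$ preserves it. Any such isomorphism between groups $\Z^2\rtimes\Z$ is induced by a fiberwise affine map, and $M'$ is aspherical. If $b_1(M)>1$, the monodromy is conjugate to $a^k$. Then $M$ is a circle bundle over a torus, and $k$ is its Euler number up to a universal sign. For $k\ne0$ the circle generates the center of $\pi_1(M)$, and for $k=0$ the group is abelian. So $k$ is determined by $\pi_1(M)$ and the orientation class.
\end{proof}

We will apply this to open manifolds. If the interiors of compact manifolds $A$ and $A'$ are homeomorphic, then sliding along collars gives a homotopy equivalence of pairs $(A,\partial A)\to(A',\partial A')$.

\section{Construction of the correspondence}
In this section we construct the bijection $X\mapsto h_X$ and prove the uniqueness statement for positive surfaces.

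\subsection{From surfaces to fibrations}
\begin{proposition}\label{hX}
The surface $X_{\mathbf v}$ is diffeomorphic to the total space of the Lefschetz fibration with vanishing cycles $\mathbf v$, in such a way that $T$ is a fiber. In particular the $P=W$ identity holds. The isomorphism class $h_X$ of this fibration depends only on the deformation class of $X=X_{\mathbf v}$.
\end{proposition}

\begin{proof}
The first two assertions are due to Symington and Harder \cite{Sy,Ha}; we recall the construction to fix the signs. Start with $\mathrm{Log}:(\C^*)^2\to\R^2$. If the base has its standard orientation, the complex orientation gives the fiber the intersection form $-\det$. After a deformation of the centers, Lemma \ref{blowup} shows that the $j$-th blow-up creates one critical value far out in the direction $v_j$. Its vanishing cycle along the straight path is $v_j$. Now apply Lemma \ref{cap} and Corollary \ref{criterion}.

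For the last assertion it suffices, by Section \ref{toric}, to consider the mutation (\ref{mutation}). Let $v_2,\dots,v_k$ be the vectors which follow $v_1$ at an angle less than $\pi$. Moving $t_{v_1}$ past them by Hurwitz moves gives the sequence
\[
(t_{v_1}^{-1}v_2,\dots,t_{v_1}^{-1}v_k,-v_1,v_{k+1},\dots,v_n),
\]
where we have used $t_{v_1}=t_{-v_1}$. This is the mutated sequence.
\end{proof}

We next read the boundary divisor from $g$, by means of the developing map of the affine structure of \cite{GHK1}. Let $u_1,\dots,u_\ell$ be the primitive generators of the rays of the fan, and suppose that $u_i$ occurs $k_i$ times in $\mathbf v$. Pull $M$ back to the universal cover of the base circle, and trivialize $H_1(T;\Z)$ by parallel transport. The meridians of the successive components of $D$ become
\[
w_i=t_{u_1}^{-k_1}\cdots t_{u_{i-1}}^{-k_{i-1}}u_i\quad(1\le i\le\ell),\qquad w_{i+\ell}=g^{-1}w_i.
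\]
Applying the same elements of $G$ to the increasing arguments of the $u_i$, we obtain arguments $\theta_i\in\R$ of the $w_i$ with
\begin{equation}\label{theta}
\theta_i<\theta_{i+1}<\theta_i+\pi,\qquad \theta_{i+\ell}=\mu(\theta_i),\qquad\text{where }\mu=zg^{-1}.
\end{equation}
Consecutive $w_i$ form bases of $\Z^2$, and blowing up a node inserts their sum.

\begin{lemma}\label{Omega}
The fibration $h_X$ is small. The interval $\Omega=\bigcup_i[\theta_i,\theta_{i+1}]$ is a connected component of $\{\theta\mid\mu(\theta)>\theta\}$, and every component is a translate of $\Omega$ by a multiple of $\pi$.
\end{lemma}

\begin{proof}
The inequality $\mu(\theta)>\theta$ is equivalent to $g(\theta)<\theta+2\pi$. It holds on $\Omega$ by (\ref{theta}), and a finite endpoint of $\Omega$ is fixed by $\mu$. So $\Omega$ is a component. The map $\mu$ commutes with the translation by $\pi$ and has at most two fixed points in each period. If it has two, then it is hyperbolic and moves the two complementary intervals in opposite directions.
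\end{proof}

\begin{corollary}\label{necessary}
A Lefschetz $T^2$-fibration over $\Delta$ whose total space is homeomorphic to a cluster surface $X$ is small.
\end{corollary}

\begin{proof}
By Lemma \ref{bundles}, its boundary monodromy agrees with that of $h_X$ up to conjugation and reflection. The two lifts to $G$ both have degree $e(X)$.
\end{proof}

\subsection{From fibrations to surfaces}
We use the following result.

\begin{theorem}[{\cite[Theorem 1]{Or}}]\label{orevkov}
Let $U$ be a positive word in $a,b$, and let $p\ge0$. Every factorization of $U\rho^{-p}$ into conjugates of $a$ is Hurwitz equivalent to one of the following form. Delete some letters of $U$ so that the remaining word equals $\rho^p$. The factors are the deleted letters $x$, in their original order, each replaced by $sxs^{-1}$, where $s$ is the product of the retained letters to its left.
\end{theorem}

\begin{proposition}\label{surjective}
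Every small Lefschetz $T^2$-fibration over $\Delta$ is isomorphic to $h_X$ for some cluster surface $X$.
\end{proposition}

\begin{proof}
Put $\mu=zg^{-1}$. By smallness there is a rational direction $\theta_0$ with $\mu(\theta_0)>\theta_0$. Subdivide $[\theta_0,\mu(\theta_0)]$ into unimodular sectors with endpoints $\theta_0<\dots<\theta_\ell$, and extend the subdivision by $\mu$. The primitive vectors $w_i$ in these directions satisfy $w_{i-1}+w_{i+1}=d_iw_i$ for some integers $d_i$. Inserting all the sums $w_i+w_{i+1}$ raises each $d_i$ by $2$ and creates new entries equal to $1$. So we may assume that $\ell\ge4$ and that all $d_i$ are positive.

Let $\Phi_i\in G$ send $(e_1,e_2)$ to $(w_i,w_{i+1})$ and $0$ to $\theta_i$. Then $\Phi_i=\Phi_{i-1}\rho a^{-d_i}$. After a conjugation $\Phi_0=1$, so $\Phi_\ell=\mu$ and
\[
g=z\,a^{d_\ell}\rho^{-1}\cdots a^{d_1}\rho^{-1}=U\rho^{4-\ell},\qquad U=a^{d_\ell}b^{d_{\ell-1}}a^{d_{\ell-2}}\cdots.
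\]
Apply Theorem \ref{orevkov}, and suppose that $k_i$ letters are deleted from the $i$-th block, which has length $d_i$. Put
\[
\Psi_i=\rho a^{k_1-d_1}\cdots\rho a^{k_i-d_i},\qquad u_i=\Psi_ie_1.
\]
The condition on the remaining word says that $\Psi_\ell=z$. As $\Psi_ie_2=u_{i+1}$, the vectors $u_1,\dots,u_\ell$ go once around the origin and define a smooth complete fan. A letter deleted from the $i$-th block contributes the conjugate of $a$ by
\[
a^{d_\ell-k_\ell}\rho^{-1}\cdots a^{d_{i+1}-k_{i+1}}\rho^{-1}=\Psi_\ell^{-1}\Psi_i=z^{-1}\Psi_i,
\]
which is $t_{u_i}$. The factorization is therefore $t_{u_\ell}^{k_\ell}\cdots t_{u_1}^{k_1}$, the one given by a toric model.
\end{proof}

\subsection{Uniqueness}
\begin{lemma}\label{extend}
Let $X,X'$ be cluster surfaces with $e(X)=e(X')$, and let $\varphi:M\to M'$ be an orientation preserving bundle isomorphism. After blowing up nodes and renumbering components, $\varphi$ is isotopic to the restriction of a diffeomorphism $N\to N'$ which maps $[D_i]$ to $\epsilon[D_i']$ for all $i$, with a common sign $\epsilon$.
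\end{lemma}

\begin{proof}
We may assume that $\varphi$ is affine on fibers. Reflecting the toric model of $X'$ if necessary, we may also assume that it preserves the orientation of the base. Lift it over the universal covers of the base circles. Its linear part is then a matrix $L\in\SL_2(\Z)$ conjugating the monodromies. Since $\deg g=\deg g'$, any lift of $L$ to $G$ conjugates $\mu$ to $\mu'$. By Lemma \ref{Omega}, some lift of $L$ or of $-L$ maps $\Omega$ onto $\Omega'$.

This gives two $\mu'$-invariant unimodular subdivisions of $\Omega'$. They have a common invariant refinement, reached from each by inserting sums of adjacent vectors. So after blowing up nodes and shifting indices we have $Lw_i=\pm w_i'$ for all $i$. Isotope $\varphi$ by parallel transport along the base until its lift maps the $i$-th arc to the $i$-th arc. It now respects the circles which are collapsed in $N$ and $N'$, and therefore extends to $N\to N'$. The extension is a diffeomorphism if we make $\varphi$ linear near the endpoints of the arcs and let it preserve the radial coordinates near $D$. The signs agree because $D_i\cdot D_{i+1}=D_i'\cdot D_{i+1}'=1$.
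\end{proof}

\begin{proposition}\label{injective}
If $h_X\cong h_{X'}$, then $X$ and $X'$ are deformation equivalent.
\end{proposition}

\begin{proof}
The isomorphism gives a diffeomorphism of cores which is a bundle isomorphism on the boundary. By Lemma \ref{extend} it extends to a diffeomorphism $\Xb\to\Xb'$ with $[D_i]\mapsto\epsilon[D'_i]$. We may deform $\Xb$ so that the centers of its toric model are real. Complex conjugation is then an orientation preserving diffeomorphism acting as $-1$ on $H^2(\Xb)$, so we can arrange that $\epsilon=1$. By \cite[Theorem 5.14]{Fr}, two anticanonical pairs related by a diffeomorphism matching the classes of the components are deformation equivalent.
\end{proof}

\begin{proposition}\label{torelli}
If a cluster surface $X'$ is homeomorphic to a positive cluster surface $X$, then $h_{X'}\cong h_X$.
\end{proposition}

\begin{proof}
For the plumbing $M$, the number $b_1(M)-1$ is the corank of the matrix $(D_i\cdot D_j)$. The number $b_1(X)$ is the dimension of the space of linear relations among the $[D_i]$. Since the $D_i$ span a class of positive square, the Hodge index theorem gives
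\begin{equation}\label{b1}
b_1(M)=b_1(X)+1.
\end{equation}
Suppose that $b_1(X)>0$. Since $H_1(X;\Z)=\Z^2/\langle v_1,\dots,v_n\rangle$, the vanishing cycles of $h_X$ all agree up to sign. The same holds for $h_{X'}$, and the two fibrations have the same number of critical points. So they are isomorphic.

Suppose that $b_1(X)=0$. By Lemmas \ref{bundles} and \ref{extend}, after blowing up nodes, the homotopy equivalence of cores extends to a homotopy equivalence $\Xb\to\Xb'$ of degree one. Multiplying by $\epsilon$, we get an isometry $\gamma:H^2(\Xb;\Z)\to H^2(\Xb';\Z)$ with $\gamma[D_i]=[D_i']$. The rest of the argument follows \cite{GHK2,Fr}. Deform both pairs so that $X$ and $X'$ contain no $(-2)$-curves. By adjunction, every irreducible curve of negative square is then a boundary component or a $(-1)$-curve.

By the Perron--Frobenius theorem there is a divisor $H=\sum c_iD_i$ with $c_i>0$ and $H\cdot D_i>0$ for all $i$. It is nef, $H^2>0$ and $K\cdot H<0$. The same is true of $\gamma(H)$. If an integral class $\alpha$ has $\alpha^2=K\cdot\alpha=-1$, then $\alpha$ or $K-\alpha$ is effective by Riemann--Roch. Hence $\alpha$ is effective if and only if $\alpha\cdot H\ge0$. The closed cone of curves is generated by these effective classes, the $D_i$, and the cone $\{x\mid x^2\ge0,\ x\cdot H\ge0\}$. So $\gamma$ identifies the two closed cones of curves.

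The extremal rays of negative square are exactly those spanned by irreducible curves of negative square. Thus $\gamma$ maps the exceptional curves of the toric model of $\Xb$ to disjoint $(-1)$-curves meeting the corresponding components of $D'$. Contracting these gives a pair whose interior has Euler number zero, and such a pair is toric \cite[Section 2]{GHK2}. Its boundary has the same self-intersection numbers as that of the toric surface under $\Xb$, so the fans agree. Hence $X$ and $X'$ have toric models with the same $\mathbf v$.
\end{proof}

\section{Classification of the $P=W$ identities}
In this section $X$ is an arbitrary smooth connected algebraic surface, $h:Y\to\Sigma$ is a fibration, and $f:X\to Y$ is a diffeomorphism satisfying (\ref{pw}). We use $f$ to identify $X$ with $Y$.

\subsection{The end}
\begin{proposition}\label{end}
The base $\Sigma$ is $\Delta$ or $\C$, and $h$ is elliptic. We have $X=\Xb\setminus D$, where $b_1(\Xb)=0$ and $D$ is a cycle of rational curves. There is a rational $2$-form $\omega$ with divisor $R-D$, where $R\ge0$ and $R\cap D=\emptyset$. Finally $\Q T=\Q F\ne0$ in $H_2(X)$.
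\end{proposition}

\begin{proof}
Since $W_0H^d(X)=0$ for $d>0$, Proposition \ref{perverse} gives $H^1(\Sigma)=H^2(\Sigma)=0$. So $\Sigma$ is $\Delta$ or $\C$. Outside a compact set $Y$ is $M_Y\times(0,\infty)$, where $M_Y$ is a bundle over a circle with fiber $F$. The hypotheses of Proposition \ref{boundary} now follow from (\ref{pw}) and Proposition \ref{perverse}. The equality $P_1H^2=W_3H^2$ gives $\Q T=\Q F\neq 0$.

The manifolds $M$ and $M_Y$ are homotopy equivalent. As $\pi_1(M)$ contains $\Z^2$, the fiber is not a sphere. Suppose that it has genus at least two. The restriction of $c_1(Y)$ to $M_Y$ is the Euler class of the vertical tangent bundle. This class is bounded \cite{Mor}, so it vanishes on every map from a torus. The torus $T$ can be taken outside any compact set, so $\langle c_1(Y),T\rangle=0$. This contradicts $\langle c_1(Y),F\rangle=e(F)\ne0$.

Thus $F$ is a torus and $\pi_1(M)$ is solvable. Proposition \ref{boundary}(3) gives $D=C$.
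\end{proof}

It remains to show that $R$ comes from blow-ups. We will place a core of $X$ in two closed $4$-manifolds, one built from $\omega$ and one built from $h$, and compare their Seiberg--Witten invariants.

\subsection{Seiberg--Witten invariants}
Let $Z$ be a closed oriented $4$-manifold with $b^+>1$. We regard its Seiberg--Witten invariant as the element
\[
\SW_Z=\sum_{\mathfrak s}\SW(\mathfrak s)\,e^{\mathrm{PD}(c_1(\mathfrak s))}
\]
of the group ring $\Z[H_2(Z;\Q)]$, defined up to sign. The classes in its support are called \emph{basic}. We need the following facts, for which \cite{FS} is a general reference.

\begin{itemize}
\item[(S1)] The set of basic classes is invariant under $x\mapsto-x$ and under diffeomorphisms. In particular it is invariant under the reflection $x\mapsto x+2(x\cdot\eta)\eta$ in the class $\eta$ of an embedded sphere of square $-1$.
\item[(S2)] If $Z$ is symplectic, its canonical class is basic \cite{T1,T2}.
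\item[(S3)] If $Z$ is obtained from $E(m)$, $m\ge2$, by logarithmic transforms of positive multiplicities and by blow-ups, then $\SW_Z\ne0$. All basic classes lie in the span of the fiber and the exceptional classes. For $E(m)$ itself, $\SW=(e^F-e^{-F})^{m-2}$.
\item[(S4)] Let $Z$ be a fiber sum of $Z_1$ and $Z_2$, both with $b^+>1$, along a torus $T$ of square zero. Let $\widehat Z$ be the union of $Z_1$ and $Z_2$ along the tubular neighborhoods of $T$, so that $Z\subset\widehat Z$. If $T\ne0$ in $H_2(\widehat Z)$, then by \cite{T3}
\[
\SW_Z=\pm(e^T-e^{-T})^2\,\SW_{Z_1}\SW_{Z_2}\quad\text{in }\Z[H_2(\widehat Z)].
\]
\end{itemize}

The next lemma is a numerical form of excision along tori; compare \cite{KM}. We deduce it from (S4) by writing one manifold as a fiber sum in two ways.

\begin{lemma}\label{excision}
Let $M$ be an oriented torus bundle over a circle with fiber $T$. Let $A_1,A_2,B_1,B_2$ be compact connected oriented $4$-manifolds with $\partial A_i=M=-\partial B_j$, and let $Q$ be the union of all four along one copy of $M$. Suppose that $T\ne0$ in $H_2(Q)$ and that each $Z_{ij}=A_i\cup_MB_j$ has $b^+>1$. Then
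\[
\SW_{Z_{11}}\SW_{Z_{22}}=\pm\SW_{Z_{12}}\SW_{Z_{21}}\quad\text{in }\Z[H_2(Q)].
\]
\end{lemma}

\begin{proof}
Choose a map $\phi:S^1\times[0,1]\to S^1$ which is homotopic to the projection relative to the boundary and is constant on a small disk. Then $Z_{ij}=A_i\cup\phi^*M\cup B_j$, and the bundle map $\phi^*M\to M$ gives the natural map $Z_{ij}\to Q$. Take the fiber sum of $Z_{11}$ and $Z_{22}$ over the small disks, using the evident trivializations. It is
\[
A_1\cup A_2\cup\psi^*M\cup B_1\cup B_2,
\]
where $\psi:\Pi\to S^1$ is a map from a sphere with four holes which restricts to a diffeomorphism on each boundary circle. The fiber sum of $Z_{12}$ and $Z_{21}$ has the same form, with a map $\psi':\Pi'\to S^1$.

Identify $\Pi'$ with $\Pi$, respecting the orientations and the labels of the boundary circles, so that $\psi=\psi'$ on $\partial\Pi$. The two maps then differ by an element of $H^1(\Pi,\partial\Pi;\Z)\cong H_1(\Pi;\Z)$. This group is generated by the boundary circles. As $\psi$ has degree $\pm1$ on each of them, a Dehn twist parallel to a boundary circle changes the difference by the class of that circle, up to sign. So the identification can be chosen to make $\psi$ and $\psi'$ homotopic relative to $\partial\Pi$.

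The two fiber sums are therefore diffeomorphic, compatibly up to homotopy with their maps to $Q$. Apply (S4) to both, push forward to $Q$, and cancel $(e^T-e^{-T})^2$ in the integral domain $\Z[H_2(Q)]$.
\end{proof}

\subsection{The zeros of the logarithmic form}
We first use $\omega$ to close up a core symplectically, in the manner of Eliashberg \cite{El}.

\begin{lemma}\label{symplectic}
Let $D$ be a cycle of rational curves on a smooth projective surface $\Xb$, and let $\omega$ be a rational $2$-form with divisor $R-D$, where $R\ge0$ and $R\cap D=\emptyset$. Let $A$ be a core of $X=\Xb\setminus D$, and let $B$ be a cap with $\partial B=-\partial A$. Then $Z=A\cup B$ has a symplectic structure whose canonical class restricts to $K_X$ on $A$.
\end{lemma}

\begin{proof}
Scale $\omega$ so that its residue along each $D_i$ is $\pm dy/y$. On the tori of Section \ref{cycles} it restricts to $\pm(1+o(1))\,d\vartheta_1\wedge d\vartheta_2$ as they approach $D$, where $\vartheta_1,\vartheta_2$ are the angular coordinates. So if $N$ is small, $\operatorname{Re}\omega$ is an area form on every fiber of $M$. We use it to orient the fibers.

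Let $\kappa$ be a K\"ahler form on $\Xb$, and put $\sigma_t=\kappa+t\operatorname{Re}\omega$. By type,
\[
\sigma_t^2=\kappa^2+\tfrac12t^2\,\omega\wedge\overline\omega>0.
\]
So the $\sigma_t$ form a path of symplectic forms on $A$, all with canonical class $K_X$. Fix $t$ so large that $\sigma_t$ is positive on the fibers of $M$.

Since $H^3(B,M)=H_1(B)=0$, the form $\sigma_t$ extends to a closed form $\sigma$ on $Z$. It has positive integral over the fibers of the Lefschetz fibration $\pi$ of $B$, and these fibers are irreducible. Near $M$ it is symplectic and pointwise positive on the fibers. The construction of Thurston and Gompf \cite[proof of Theorem 10.2.18]{GS} changes $\sigma$ by an exact form supported in the interior of $B$, so that it becomes positive on all fibers and standard near the critical points.

Let $\beta\ge0$ be a $2$-form on the base disk which vanishes near the boundary, and which is positive outside a collar over which $\sigma$ is symplectic. We have
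\[
(\sigma+s\pi^*\beta)^2=\sigma^2+2s\,\sigma\wedge\pi^*\beta.
\]
The second term is nonnegative for $s\ge0$. It vanishes only on $A$, over the collar and at the critical points, where the first term is positive. So $\sigma+s\pi^*\beta$ is symplectic for large $s$, and it equals $\sigma_t$ on $A$.
\end{proof}

\begin{theorem}\label{converse}
The surface $X$ is obtained from a cluster surface by finitely many blow-ups. If $h$ is relatively minimal, then $X$ is a cluster surface.
\end{theorem}

\begin{proof}
Take $\Xb$, $D$ and $\omega$ as in Proposition \ref{end}, and let $A$ be a core of $X$, with boundary $M$. Let $V\subset H_2(X)=H_2(Y)$ be the span of the exceptional classes of $Y$ over its relatively minimal model. The intersection form is negative definite on $V$, and $V=0$ if $h$ is relatively minimal.

\smallskip
\emph{Step 1. The two closed manifolds.} Blow up smooth points of $D$ until its strict transform $D^+\subset\Xb^+$ is negative definite. The pullback of $\omega$ has divisor $R-D^+$. Let $A^+\supset A$ be a core of $X^+=\Xb^+\setminus D^+$, and let $Z\supset A^+$ be the symplectic manifold given by Lemma \ref{symplectic}. Write $Z=A\cup_MB_1$. By Lemma \ref{blowup}, $B_1$ is a Lefschetz $T^2$-fibration over a disk with fiber $T$. It has $H_1(B_1)=0$ and $b^+(B_1)\ge2$.

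Next choose a closed disk in $\Sigma$ whose interior contains $h(A)$ and all critical values, and let $Y_0$ be its preimage. Let $S$ be the union of $Y_0$ and a cap $B_0$. By the results of Moishezon recalled in Section \ref{mono}, (S3) applies to $S$. Since $\Q F=\Q T$,
\begin{equation}\label{S}
\SW_S\ne0,\ \text{and all basic classes of $S$ lie in }\Q T+V.
\end{equation}
Write $S=A\cup_MB_2$. We know little about $B_2$, as $f$ need not respect the fibrations at infinity. However, $B_2$ contains $B_0$, so $b^+(B_2)\ge2$. Also $A\subset Y_0$ is a homotopy equivalence, so
\[
H_1(B_2)\cong H^3(S,A)\cong H^3(S,Y_0)\cong H_1(B_0)=0.
\]

\smallskip
\emph{Step 2. The basic classes of $Z$ lie in $\Q T+V$.} Put $A_1=A$, and let $A_2$ be a cap with boundary $M$. Form $Q$ as in Lemma \ref{excision}. For $B=A_2,B_1,B_2$ we have $H_3(B,M)\cong H^1(B)=0$. Hence $H_2(A)$, $H_2(Z)$ and $H_2(S)$ inject into $H_2(Q)$. In particular $T\ne0$ there, and Lemma \ref{excision} applies. We have $Z_{11}=Z$ and $Z_{12}=S$, while $Z_{21}$ is some $E(m)$ with fiber $T$. So
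\[
\SW_Z\cdot\SW_{Z_{22}}=\pm\SW_S\cdot(e^T-e^{-T})^{m-2}.
\]
By (\ref{S}), the right side is nonzero and supported in $\Q T+V$. The Newton polytope of a product is the Minkowski sum of the Newton polytopes of the factors. Thus the basic classes of $Z$ lie in a single translate of $\Q T+V$. They are symmetric about the origin by (S1), which proves the claim.

\smallskip
\emph{Step 3. The divisor $R$.} Contract $(-1)$-curves contained in $X$ until there are none, and call the result $X_0=\Xb_0\setminus D$. Then $R=R_0+\sum\eta_j$, where $R_0$ is the pullback of the divisor of zeros of $\omega$ on $\Xb_0$, and the $\eta_j$ are the total exceptional divisors. The divisor $R_0$ is nef. Indeed, a curve on $\Xb_0$ meeting it negatively would be disjoint from $D$, of negative square and of negative canonical degree. It would thus be a $(-1)$-curve in $X_0$.

The classes $\eta_j$ are represented by disjoint spheres of square $-1$ in $A$, and $K_Z\cdot\eta_j=-1$. By (S2) and (S1), both $K_Z$ and $K_Z-2\sum\eta_j$ are basic. By Step 2,
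\[
K_Z-\sum\eta_j=cT+x\qquad\text{for some }c\in\Q,\ x\in V.
\]
Pair this equation with $H_2(A^+)$. There $K_Z$ pairs as $R$ does, and $T$ pairs trivially because it is homologous to a fiber of $\partial A^+$. So in $H_2(\Xb^+)$ the class $R_0-x$ is orthogonal to the image of $H_2(X^+)$. It also belongs to this image. The image is the orthogonal complement of the components of $D^+$, and it is nondegenerate since $D^+$ is negative definite. Therefore $R_0=x$ in $H_2(\Xb^+)$.

Now $R_0^2\ge0$ and $V$ is negative definite, so $x=0$. An effective divisor which is homologous to zero on a projective surface is zero. Hence $R_0=0$, that is, $D\in|-K_{\Xb_0}|$. As $b_1(\Xb_0)=0$, Castelnuovo's criterion shows that $\Xb_0$ is rational. So $X_0$ is a cluster surface.

If $V=0$, then $K_Z$ itself lies in $\Q T$. The same argument gives $R=0$, and so $X=X_0$.
\end{proof}

\subsection{Proof of the main theorem}
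\begin{proof}[Proof of Theorem \ref{main}]
(1) By Proposition \ref{end} and Theorem \ref{converse}, only the statement on multiple fibers remains. If $b_1(X)=0$, then $H_3(A,M)=0$, so $H_2(M)$ injects into $H_2(X)$. Under the homotopy equivalence $M\simeq M_Y$, the classes $T$ and $F$ are therefore proportional already in $H_2(M)$. The dual homomorphisms $\pi_1(M)\to\Q$ then have the same kernel, which means that $\pi_1(T)=\pi_1(F)$. By Section \ref{toric}, $\pi_1(F)\to\pi_1(Y)$ is surjective. On the other hand, if $m_1,\dots,m_r$ are the multiplicities of the multiple fibers, then $\pi_1(Y)$ surjects onto the orbifold group $\Z/m_1*\cdots*\Z/m_r$ with $\pi_1(F)$ in the kernel. So $r=0$.

(2) The map $X\mapsto h_X$ is defined by Proposition \ref{hX} and Lemma \ref{Omega}. It is bijective by Propositions \ref{surjective} and \ref{injective}. Let $h$ be relatively minimal and without multiple fibers. If it is a $P$ side, then by (1) it is elliptic and its total space is diffeomorphic to a cluster surface. Its Lefschetz perturbation is small by Corollary \ref{necessary}, and hence so is $h$. Conversely, if $h$ is elliptic and small, its Lefschetz perturbation is some $h_X$. The perturbation does not change the fiber class, so Corollary \ref{criterion} applies.

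(3) A Lefschetz fibration whose total space is homeomorphic to $X$ is small by Corollary \ref{necessary}. It is thus some $h_{X'}$, and $h_{X'}\cong h_X$ by Proposition \ref{torelli}. For the last statement, the radical of the intersection form on $H_2(X)$ is the image of $H_2(M)$. Since $H_3(A)=0$, this image has dimension $b_1(M)-b_1(X)$, which is $1$ by (\ref{b1}). The radical contains the nonzero classes $T$ and $F$, whatever the homeomorphism. We conclude by Corollary \ref{criterion}.
\end{proof}

The conjecture in \cite{Z} asserts that (\ref{pw}) holds for every diffeomorphism from a 2 dimensional cluster variety to a Lefschetz $T^2$-fibration over $\Delta$. These varieties are affine cluster surfaces. Their intersection forms are even, so no vanishing cycle is inessential, and the fibration is holomorphic by Lemma \ref{cap}. The conjecture is therefore a special case of (3).

\begin{remark}\label{sharp}
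Let $X_k$ be the complement of a nodal fiber in $E(k)$, and let $h_k:X_k\to\C$ be its elliptic fibration. By (\ref{weights}) and Proposition \ref{perverse}, $X_k$ has no odd weights and $\dim\Gr^W_{2j}H^d=\dim\Gr^P_jH^d$ for all $j,d$. A class of weight $4$ in $H^2$ maps $\Gr_0^W$ isomorphically onto $\Gr_4^W$, which is the curious hard Lefschetz property. For $k\ge2$, however, $X_k$ is not rational. So it is not the $W$ side of any $P=W$ identity with a fibration.

The surface $X_1$ is a cluster surface which is not positive. The identity map to the total space of $h_1$ violates (\ref{pw}), because $T$ vanishes in $H_2(E(1))$ and $F$ does not. So positivity cannot be dropped from the last statement of (3).
\end{remark}

By Theorem \ref{main}, positive cluster surfaces are classified up to deformation by their oriented homeomorphism types. We expect the following for the remaining ones.

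\begin{conjecture}
Diffeomorphic cluster surfaces are deformation equivalent.
\end{conjecture}

By Theorem \ref{main}(2) and Corollary \ref{necessary}, this says that the underlying manifold of a cluster surface carries only one Lefschetz $T^2$-fibration over $\Delta$ up to isomorphism. The proof of Proposition \ref{injective} applies when the diffeomorphism restricts to a diffeomorphism of cores preserving the boundary fibrations. In general the two cores are separated by an $h$-cobordism. Lemma \ref{excision} allowed us to bypass this cobordism in the proof of Theorem \ref{converse}, but it does not apply to the compactifications, in which $T$ is homologous to zero.

\end{document}
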